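# Hide and seek in FIFO networks: a short proof that equilibrium existence is Σ₂ᵖ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ismaili (2017) proved that deciding whether a routing game over time with FIFO queues has a pure Nash equilibrium is Σ₂ᵖ-complete. We give a short, direct reduction from quantified satisfiability. One agent tries to intercept a set of other agents, who try to avoid him. This single conflict supplies both quantifiers and also the absence of equilibria. The network is acyclic, and every capacity and delay equals 1. A small modification reproves Ismaili's inapproximability theorem for best responses, with a larger factor.

## 1. Introduction

### The model

A *FIFO routing game* [6, 3] has a digraph $(V,E)$ and $n$ agents with a strict priority order. Each edge $e$ has an integer capacity $c_e\ge1$ and an integer delay $d_e\ge0$. Each agent chooses a simple path from its source to its sink and starts at time 0.

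On reaching the tail of its next edge $e$, an agent joins the queue of $e$. The queue is ordered by arrival time, with ties broken by priority. At each integer time $t$, the first $c_e$ agents in the queue (or all, if there are fewer) *enter* $e$, and they reach its head at time $t+d_e$. An agent may enter at the time it joins the queue.

An agent's *cost* is the time at which it reaches its sink. A profile of paths is an *equilibrium* if no agent can lower its cost by changing only its own path.

### Previous results

Werth, Holzhauser and Krumke [6] showed that equilibria need not exist and that deciding their existence is NP-hard. Hoefer et al. [2] proved that best responses are NP-hard in a related FIFO model. Ismaili proved that equilibrium existence is Σ₂ᵖ-complete [3, Theorem 7]. He also proved that best responses are NP-hard to approximate within $|V|^{1/6-\varepsilon}$ or $n^{1/7-\varepsilon}$ [3, Theorem 5].

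The proof in [3] is the only proof of Σ₂ᵖ-completeness that I know. It nests three gadgets: a filter, a timed "backfire", and an untimed backfire with $\Theta(M^3)$ agents, where $M$ grows with the input. Copies of the last gadget encode vertex cover, and this encoding is extended to a max–min version of vertex cover. Further backfires then switch off a separate eight-agent game that has no equilibrium.

A later paper of Ismaili [4] reduces 3SAT to the best-response problem with unit capacities and delays, using "loosener" gadgets. Its main results, including $n^{1-\varepsilon}$-inapproximability, concern a sequential game in which agents choose edges adaptively.

### What is new

**Theorem 1.** *Deciding whether a FIFO routing game has an equilibrium is Σ₂ᵖ-complete. This holds even for acyclic networks with $c_e=d_e=1$ on every edge.*

The main contribution is the proof, in Sections 2–4. It has no nested gadgets, no large penalties and no separate game without an equilibrium. All incentives come from one-step delays. The only external result it uses is the standard complete problem for Σ₂ᵖ.

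Section 5 derives the other main result of [3] from the same construction, with a larger factor.

**Theorem 2.** *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate a best response within a factor $(|V|+n)^{1-\varepsilon}$. This holds even for acyclic networks with $c_e=d_e=1$ on every edge.*

Some ingredients are borrowed. Encoding an assignment by one of two parallel paths per variable is classical [1]. Pursuit and evasion as a source of instability appears in [6, 3]. Passing on a one-step delay through a chain of timed agents, as our agents $r,g,b$ do, comes from [3, 4].

## 2. The construction

Deciding the truth of $\exists x\,\forall y\,\psi(x,y)$, with $\psi$ in disjunctive normal form, is Σ₂ᵖ-complete [5, 7]. Negating $\psi$ gives the form we use:

> Given a CNF formula $\varphi$ in variables $z_1,\dots,z_m$ and an integer $1\le k\le m$, is there a *blocking* assignment of $z_1,\dots,z_k$, meaning one that does not extend to a satisfying assignment of $\varphi$?

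We may assume that no clause contains both a variable and its negation. Let $D_1,\dots,D_q$ list the clauses of $\varphi$, followed by the $2k$ *extra* clauses $(z_1),(\neg z_1),\dots,(z_k),(\neg z_k)$. Put
$$W=2q+2,\qquad T=mW.$$
Every edge will have capacity 1 and delay 1.

**Lanes and tracks.** The main part of the network has layers $0,\dots,T$, and each edge goes from one layer to the next.

1. Take vertices $v_0,\dots,v_m$, with $v_i$ in layer $iW$, and write $w_0=v_m$. Join $v_{i-1}$ to $v_i$ by two new paths of $W$ edges, the *lanes* of the literals $z_i$ and $\neg z_i$.
2. For each $D_j$, add a new path of $T$ edges that ends at $w_0$, called *track* $j$. For each $i\le k$, the tracks of the extra clauses $(z_i)$ and $(\neg z_i)$ share their first vertex.
3. Whenever a literal $\ell$ occurs in $D_j$, *glue* the $2j$-th edge of lane $\ell$ to the edge of track $j$ between the same layers. That is, identify the two edges and their endpoints.

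The glued edges are pairwise vertex-disjoint and avoid the $v_i$. So the tracks remain internally disjoint. The last two edges of a lane are never glued, and no parallel edges arise.

**The finish.** Add a path $w_0w_1w_2w_3w_4$ with edges $e_1,e_2,e_3,e_4$. Add a *bypass* of 4 edges from $w_0$ to $w_3$, and an *idle route* of $T+6$ edges from $v_0$ to $w_4$.

```
                      bypass (4 edges)
                 +-----------------------+
                 |                       v
v0 == lanes ==> w0 ---> w1 ---> w2 ---> w3 ---> w4
 |                  e1      e2      e3      e4   ^
 +-----------------------------------------------+
              idle route (T+6 edges)
```

**The agents.** To make an agent *appear* at a vertex $v$ at time $t$, let its source be the start of a new path of $t$ edges ending at $v$. No other agent can use that path.

The table lists the agents in decreasing priority. The order within a row is arbitrary.

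| Agent | Appears at | Time | Sink |
|---|---|---|---|
| $r$ | $w_0$ | $T$ | $w_1$ |
| $g$ | $w_0$ | $T+1$ | $w_2$ |
| $b$ | $w_1$ | $T+2$ | $w_4$ |
| the *hunter* | $v_0$ | $0$ | $w_4$ |
| one *guard* for each unglued lane edge | the tail of that edge | the layer of that tail | the head of that edge |
| one *runner* for each vertex where a track starts | that vertex | $0$ | $w_1$ |

Thus each clause of $\varphi$ has a runner with one track, and each of $z_1,\dots,z_k$ has a runner with two tracks. Runners are free to choose paths that leave their tracks, but all their paths end with $e_1$. The guards and $r,g,b$ have only one path each.

The network is acyclic, and the game can be built in polynomial time.

## 3. Three lemmas

A path *hits* a track if it uses an edge of that track. A runner *follows* a track if its path is that whole track and then $e_1$. The lemmas will show that the hunter can beat the idle route exactly when he can hit every track that is being followed.

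**Lemma 1.** *A set of tracks can all be hit by one path from $v_0$ to $w_0$ if and only if their clauses are simultaneously satisfiable.*

*Proof.* Given an assignment that satisfies these clauses, take the lanes of its true literals. This path hits each of the tracks in a glued edge.

Conversely, let $P$ be a path from $v_0$ to $w_0$. Strictly between layers $(i-1)W$ and $iW$, the tracks are disjoint, and each meets at most one of the lanes of $z_i$ and $\neg z_i$. So $P$ cannot pass from one of these lanes to the other, and it uses edges of at most one of them. Hence some assignment makes true every literal whose lane shares an edge with $P$.

If $P$ hits track $j$, it first reaches that track at the tail of a glued edge. That edge is the only way to continue. So $P$ shares an edge with the lane of a literal of $D_j$, and the assignment satisfies $D_j$. ∎

**Lemma 2.** *In every profile, nobody reaches $w_0$ before time $T$. If the hunter visits $w_0$, he arrives at time $T$. A runner arrives at time $T$ if and only if it follows a track that the hunter does not hit.*

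*Proof.* Only the hunter, guards and runners can use lanes and tracks. None of them reaches layer $t$ before time $t$. Call an agent *punctual* at layer $t$ if it arrives there at time $t$, and *late* otherwise. A late agent stays late and never delays a punctual one. Among the punctual agents that want the same edge, exactly the one of highest priority stays punctual.

Hence the hunter is always punctual. A runner that uses an unglued lane edge is behind the guard of that edge and is late afterwards. Since the tracks are internally disjoint, a runner that is still punctual has stayed on one of its own tracks.

Finally, consider a runner that follows a track. No guard uses an edge of this track, and any other runner on it is late. So the runner stays punctual if and only if the hunter uses none of its edges. ∎

Call a profile *quiet* if $r$ is the only agent that joins the queue of $e_1$ at time $T$.

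**Lemma 3.** *If a profile is quiet and the hunter uses the bypass, his cost is $T+5$. If a profile is not quiet, his cost is at least $T+6$.*

*Proof.* Agent $r$ always enters $e_1$ at time $T$. So the hunter cannot reach $w_1$ before time $T+2$, or $w_3$ before time $T+4$.

Suppose the profile is quiet. Then $g$ enters $e_1$ at time $T+1$, and enters $e_2$ at time $T+2$, ahead of $b$. So $b$ reaches $w_3$ no earlier than $T+5$. A hunter using the bypass enters $e_4$ at time $T+4$ and has cost $T+5$.

Suppose the profile is not quiet. Then at least two agents precede $g$ on $e_1$, so $g$ reaches $w_1$ no earlier than $T+3$. Since $b$ outranks the hunter, $b$ never waits and enters $e_4$ at time $T+4$. The hunter either enters $e_4$ after $b$ or takes the idle route. In both cases his cost is at least $T+6$. ∎

## 4. Proof of Theorem 1

### If a blocking assignment exists, there is an equilibrium

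Fix a blocking assignment. Let the hunter take the idle route, at cost $T+6$. Let each clause runner follow its track. For $i\le k$, let the runner of $z_i$ follow the track of whichever of $(z_i)$ and $(\neg z_i)$ the assignment satisfies. The clauses of the followed tracks are then not simultaneously satisfiable.

*The hunter cannot improve.* By Lemma 1, every path he can choose misses a followed track. By Lemma 2, the runner on that track joins the queue of $e_1$ at time $T$. So the profile is not quiet, and by Lemma 3 his cost is at least $T+6$.

*No runner can improve.* All runners reach $w_0$ at time $T$. A runner outranked by exactly $p$ other runners therefore enters $e_1$ at time $T+1+p$. If it changes its path, these $p$ runners still reach $w_0$ at time $T$, by Lemma 2. They and $r$ still precede it on $e_1$, so it enters no earlier.

Every other agent has only one path, so the profile is an equilibrium.

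### If no blocking assignment exists, there is no equilibrium

Consider any profile.

*If it is not quiet, the hunter can improve.* His cost is at least $T+6$. For each $i\le k$, at most one of the tracks of the extra clauses $(z_i)$ and $(\neg z_i)$ is followed. Since no assignment is blocking, the clauses of all followed tracks are simultaneously satisfiable. By Lemma 1, the hunter can hit all these tracks and then take the bypass. By Lemma 2, the new profile is quiet. By Lemma 3, his cost drops to $T+5$.

*If it is quiet, the runner of $z_1$ can improve.* This runner reaches $w_0$ after time $T$. It is therefore behind both $r$ and $g$, and enters $e_1$ no earlier than $T+2$. By Lemma 1, the hunter misses one of its two tracks. Let the runner switch to that track. By Lemma 2, it now joins the queue of $e_1$ at time $T$, and the switch does not affect which other agents do so. Only $r$ precedes it, so it enters $e_1$ at time $T+1$.

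This proves Σ₂ᵖ-hardness.

### Membership

In any FIFO routing game, the costs of a profile can be computed as follows. For each unfinished agent, store its next edge and the time at which it joins that edge's queue. Repeatedly process the earliest stored event, breaking ties by priority. An agent that joins the queue of $e$ at time $t$ is given the first entry time $t'\ge t$ that has so far been given to fewer than $c_e$ agents on $e$. It reaches the head of $e$ at time $t'+d_e$.

Each event creates at most one new event, for the same agent and at no earlier time. So each edge's agents are processed in queue order, even if some delays are zero. There are at most $n|V|$ events, and all times have polynomial bit length. Costs are therefore computable in polynomial time.

Consequently, "there is a profile such that every unilateral deviation fails to lower the deviator's cost" is a Σ₂ᵖ statement. ∎

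**Remark.** Take $k=0$, let $\varphi$ have at least one clause, and put every runner on its track. By Lemmas 1–3, the hunter can achieve cost at most $T+5$ if and only if $\varphi$ is satisfiable. With the first part of the proof, it follows that the profile with an idle hunter is an equilibrium if and only if $\varphi$ is unsatisfiable. So the best-response decision problem is NP-complete and equilibrium verification is coNP-complete. These are Theorems 3 and 6 of [3].

## 5. Proof of Theorem 2

We reduce from satisfiability, replacing $b$ by a binary tree of agents. Take the construction with $k=0$ and fix every runner on its track. Delete the agent $b$ with its private path, the vertices $w_2,w_3,w_4$, the bypass and the idle route. Lemmas 1 and 2 still hold.

**The new finish.** Let $h$ be an odd positive integer and put $L=T+4h+3$. For each binary string $u$ of length at most $h$, define an agent $g_u$, an edge $f_u$ and a time $t_u$. For the empty string these are $g$, $e_1$ and $T+1$. The other edges $f_u$, and one further edge $f$, are new and vertex-disjoint. Set
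$$t_{u0}=t_u+2,\qquad t_{u1}=t_u+4.$$
Agent $g_u$ appears at the tail of $f_u$ at time $t_u$. From there it takes the following fixed path, which ends at its sink.

- If $|u|<h$, it takes $f_u$, a new edge, $f_{u0}$, another new edge, and $f_{u1}$.
- If $|u|=h$, we call it a *leaf*. It takes $f_u$, a new path of $L-t_u-1\ge1$ edges, and $f$.

Add a bypass of $L-T$ edges from $w_0$ to the tail of $f$. The hunter's sink is the head of $f$. The priority order is $r$, then the $g_u$ by increasing $|u|$, then the hunter, guards and runners. The network is still acyclic.

**The gap.** Agent $r$ enters $e_1$ at time $T$, so everyone else enters it at time $T+1$ or later. By the choice of path lengths, no agent other than $r$ enters any $f_u$ before time $t_u$, and nobody reaches the tail of $f$ before time $L$.

Say that $g_u$ *wins* if it enters $f_u$ at time $t_u$, and *loses* otherwise. The root $g$ wins if and only if the profile is quiet.

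Let $|u|<h$. After $f_u$, agent $g_u$ shares edges only with its children $g_{u0},g_{u1}$ and possibly the hunter, and it outranks them all. If $g_u$ wins, it enters $f_{u0}$ and $f_{u1}$ at times $t_{u0}$ and $t_{u1}$, so both children lose. If $g_u$ loses, it reaches both edges after those times. Both children then win, because they outrank the hunter.

Since $h$ is odd, all $2^h$ leaves lose if the profile is quiet, and all win otherwise. A winning leaf joins the queue of $f$ at time $L$, and a losing leaf joins it later. Lemmas 1 and 2 now give two cases.

- If $\varphi$ is satisfiable, the hunter can hit every track and take the bypass. The profile is quiet, and his cost is $L+1$.
- If $\varphi$ is unsatisfiable, no path of his makes the profile quiet. All leaves precede him on $f$, so his cost is at least $L+1+2^h$.

**The size.** Fix an integer $K\ge2/\varepsilon$, and let $h$ be the least odd integer with $2^h\ge T^K$. Then
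$$L=O(T),\qquad n=O(T^K),\qquad |V|=O(T^2+nL)=O(T^{K+1}),$$
so the reduction takes polynomial time.

The ratio between the costs in the two cases is $\Omega(T^{K-1})$. Since $(K+1)(1-\varepsilon)<K-1$, this ratio exceeds $(|V|+n)^{1-\varepsilon}$ once $T$ exceeds a constant. Smaller instances can be solved directly. Computing the cost of an approximate best response of the hunter would therefore decide whether $\varphi$ is satisfiable. ∎

**Remark.** For positive delays, the exponent of $n$ in Theorem 2 is optimal. An agent spends at most $d_e+n-1\le nd_e$ time steps waiting for and crossing an edge $e$. So a path that minimises $\sum_e d_e$ is always an $n$-approximate best response.
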